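\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Yh}{\widehat Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Error Exponents of Convexified Modularity Maximization\\ for Degree-corrected Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree-corrected stochastic block model (DCSBM) describes networks that have both communities and uneven degrees. Chen, Li and Xu proposed to fit it by convexified modularity maximization (CMM), a semidefinite program followed by weighted $k$-median rounding. Their error bounds decay polynomially in the signal strength. We prove an exponential bound for the same program under the same density gap condition. For $r$ balanced communities we then show that CMM, with no refinement step, attains the minimax misclassification exponent, including its constant. Neither this result nor the matching lower bound restricts the ratio of the smallest or the largest degree parameter to the average. For fixed $r$ no tuning is needed. When the within- and between-community densities are comparable, $r$ may grow, and the signal need only exceed the Kesten--Stigum scale by a constant factor. The proof compares the solution of the program with a random nonnegative matrix of rank $r$.
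\end{abstract}

\section{Introduction}

Community detection asks for a partition of a network into densely connected groups. Much of its theory concerns the stochastic block model (SBM) \cite{HLL}, in which all members of a community have the same expected degree. The DCSBM \cite{KN} gives each node $i$ a weight $\theta_i$, so that hubs and nearly isolated nodes can share a community.

Chen, Li and Xu \cite{CLX} introduced CMM for this model. Their guarantee for approximate clustering does not depend on the smallest weight, and it holds for graphs of bounded average degree. It rests on Grothendieck's inequality, and the error bound decays only like the inverse square root of the signal-to-noise ratio.

Much smaller errors are possible. Suppose that each community has total weight about $g$, and that the connectivities within and between communities are $p$ and $q$. Gao, Ma, Zhang and Zhou \cite{GMZZ} showed, under regularity conditions, that the minimax number of errors is governed by
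\begin{equation}\label{eq:rate}
\sum_{i=1}^n e^{-\theta_i I},\qquad I:=g(\sqrt p-\sqrt q)^2 .
\end{equation}
They reach this rate by spectral clustering followed by local refinement, at a signal strength that grows with the largest weight. For semidefinite relaxations of the SBM, Fei and Chen obtained exponential rates \cite{FC1}, with the sharp exponent in the case of two communities \cite{FC2}.

We show that CMM itself attains the exponent in \eqref{eq:rate}, for any number of balanced communities and arbitrarily uneven weights. Section~\ref{sec:setup} recalls the algorithm. Section~\ref{sec:theory} gives an exponential bound under the general DCSBM, the sharp upper and lower bounds, and a criterion for perfect clustering. Section~\ref{sec:related} compares these with earlier results, and Section~\ref{sec:proofs} contains the proofs.

\section{Problem setup and algorithms}\label{sec:setup}

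We write $X_i$ for the $i$-th row of a matrix $X$, $\|\cdot\|$ for the Euclidean norm, $x_+$ for the entrywise positive part, and $e_1,\dots,e_r$ for the standard basis of $\mathbb R^r$. For a vector $x$ and a set $S$, put $x(S)=\sum_{i\in S}x_i$.

\subsection{The degree-corrected stochastic block model}

The nodes $[n]$ are divided into nonempty clusters $C_1,\dots,C_r$, with $r\ge2$, and $z_i$ is the cluster of node $i$. The parameters are $\theta\in(0,1]^n$ and a symmetric matrix $B\in[0,1]^{r\times r}$ with largest entry $p$. Put $P_{ij}=\theta_i\theta_jB_{z_iz_j}$ for all $i,j$. The adjacency matrix $A$ is symmetric with zero diagonal, and its entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$, $i<j$, are independent. The degree vector is $d=A\one$. The membership matrix $\Psi$ has rows $e_{z_i}$, and $Y^*=\Psi\Psi^\top$.

\subsection{Convex relaxation}

The first step of CMM \cite{CLX} computes, for a tuning parameter $\lambda$, any
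\begin{equation}\label{eq:sdp}
\Yh\in\arg\max\big\{\ip{A-\lambda dd^\top}{Y}:\ Y\succeq0,\ \ 0\le Y_{ij}\le1,\ \ Y_{ii}=1\big\}.
\end{equation}

\subsection{Explicit clustering via weighted $k$-median}

Let $\dist(x,y)=\sum_kd_k|x_k-y_k|$. The second step selects rows $c_1,\dots,c_r$ of $\Yh$ whose cost $\sum_id_i\min_a\dist(\Yh_i,c_a)$ is at most $20/3$ times the minimum. This takes polynomial time \cite{CGTS}. Node $i$ receives the label $\hat z_i$ of a medoid nearest to $\Yh_i$. For a permutation $\pi$ of $[r]$, the misclassified set is $\mathcal E(\pi)=\{i:\pi(\hat z_i)\ne z_i\}$.

\section{Theoretical results}\label{sec:theory}

All the results are non-asymptotic.

\subsection{Density gap conditions}

As in \cite{CLX}, let
\[
G_a=\theta(C_a),\qquad H_a=\sum_bB_{ab}G_b,\qquad f_i=\theta_iH_{z_i}.
\]
The degree-corrected density gap condition of that paper requires, for some $\delta>0$,
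\begin{equation}\label{eq:gap}
\max_{a\ne b}\frac{B_{ab}+\delta}{H_aH_b}\le\lambda\le\min_a\frac{B_{aa}-\delta}{H_a^2}.
\end{equation}
Our first theorem assumes nothing else. For the sharp exponent we use the symmetric model of \cite[Theorem~2]{CLX}, with exact balance relaxed.

\begin{definition}
Let $g=\frac1r\sum_i\theta_i$. The model is \emph{$L$-balanced} if $B_{aa}=p$ for all $a$, $B_{ab}=q<p$ for all $a\ne b$, and $|G_a-g|\le g/(L\sqrt r)$ for all $a$.
\end{definition}

In this model we take $\lambda=\rho/\|d\|_1$ for a fixed number $\rho$ (and $\lambda=0$ if the graph is empty). Define $\beta$ by
\begin{equation}\label{eq:beta}
\frac\rho r\big(p+(r-1)q\big)=q+\beta(p-q).
\end{equation}
Thus $\beta$ locates the penalty within the gap between $q$ and $p$. Given $\eta,\alpha\in(0,1)$, we require
\begin{equation}\label{eq:tune}
1\le\rho\le2,\qquad \alpha\le\beta\le\frac1r+\eps,\qquad\text{where }\eps:=\frac{\eta^2}{1000}.
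\end{equation}
Two choices satisfy this condition.
\begin{itemize}
\item Ordinary modularity, $\rho=1$, is the choice made in the experiments of \cite{CLX}. It is admissible with $\alpha=1/r$, whatever $p$ and $q$ are.
\item If $q>0$, then $\rho=1+\eps(p-q)/p$ is admissible with $\alpha=\eps q/p$, whatever $r$ is.
\end{itemize}
The signal condition is
\begin{equation}\label{eq:snr}
(p-q)g\ge L\sqrt{np}.
\end{equation}
It involves $\theta$ only through its sum. In the SBM it reads $n(p-q)^2/p\ge L^2r^2$. For bounded $p/q$ this is the Kesten--Stigum condition up to a constant.

\subsection{Theory of approximate clustering}

We measure the error of \eqref{eq:sdp} in the norm $\|X\|_{1,\theta}=\sum_{i,j}\theta_i\theta_j|X_{ij}|$ used in \cite{CLX}.

\begin{theorem}\label{thm:general}
There are absolute constants $C,c>0$ such that, under any DCSBM and for any fixed $\lambda$ satisfying \eqref{eq:gap},
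\begin{equation}\label{eq:general}
\E\|\Yh-Y^*\|_{1,\theta}\le\frac{Cp}{\delta^2}\sum_{i=1}^n\sum_{b=1}^r\exp\Big(-\frac{c\,\delta^2\theta_iG_b}{p}\Big)+\frac{C\sqrt{np}}{\delta}\sum_{a:\ \delta G_a<C\sqrt{np}}G_a+n^{-8}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:pf-general}. The middle term involves only the clusters that lie below the noise level. In the symmetric model, the bound of \cite[Theorem~1]{CLX} is at least of order $rg\sqrt{np}/\delta$. This is smaller than $\|Y^*\|_{1,\theta}=rg^2$ only if $\delta g\gtrsim\sqrt{np}$. Once $\delta g\ge C\sqrt{np}$, the middle term of \eqref{eq:general} vanishes, and the first is at most
\[
\frac{rg\sqrt{np}}{\delta}\cdot\frac1n\sum_ie^{-c\delta^2\theta_ig/p}.
\]

Our main result identifies the constant in the exponent of the clustering error. Put
\[
\Sigma(x)=\sum_{i=1}^ne^{-x\theta_iI},\qquad \mathcal L=\min_\pi\sum_{i\in\mathcal E(\pi)}(1+\theta_iI).
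\]
The loss $\mathcal L$ bounds the number of misclassified nodes, and $\mathcal L/I$ bounds the weighted count studied in \cite{CLX}.

\begin{theorem}\label{thm:sharp}
For all $\eta,\alpha\in(0,1)$ there are constants $L$ and $K$, depending only on $\eta$ and $\alpha$, with the following property. If the model is $L$-balanced and \eqref{eq:tune} and \eqref{eq:snr} hold, then the output of CMM satisfies
\[
\E\mathcal L\le r^K\sum_{i=1}^n\exp\big(-(1-\eta)\,\theta_i\,g(\sqrt p-\sqrt q)^2\big)+n^{-7}.
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-sharp}. For fixed $r$ the signal condition can be dropped.

\begin{corollary}\label{cor:fixed}
Let $\lambda=1/\|d\|_1$. For all $\eta\in(0,1)$ and $r\ge2$ there are $L$ and $C$, depending only on $\eta$ and $r$, such that $\E\mathcal L\le C\,\Sigma(1-\eta)+n^{-7}$ in every $L$-balanced model.
\end{corollary}

\begin{proof}
If \eqref{eq:snr} holds, use Theorem~\ref{thm:sharp} with $\alpha=1/r$. Otherwise the average of the numbers $\theta_iI$ is at most $rL^2$. Then $\mathcal L\le n(1+rL^2)$, while $\Sigma(1-\eta)\ge ne^{-rL^2}$ by Jensen's inequality.
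\end{proof}

When edge probabilities are small, the exponent cannot be improved for any weight vector that admits a balanced partition.

\begin{theorem}\label{thm:lower}
For each $\eta\in(0,1)$ there are $L_0,c>0$ with the following property. Let $L\ge L_0$, let $p\le1/L$, and assume \eqref{eq:snr}. Suppose that some partition makes the model $2L$-balanced. Then for every estimator, even one that knows $\theta$, $p$ and $q$, there is an $L$-balanced partition under which
\[
\E\min_\pi|\mathcal E(\pi)|\ge\frac{c}{Lr^{3/2}}\,\Sigma(1+\eta).
\]
\end{theorem}

The proof is in Section~\ref{sec:pf-lower}. Let $R=\Sigma(1)/n$. Jensen's inequality gives $\Sigma(1-\eta)\le nR^{1-\eta}$ and $\Sigma(1+\eta)\ge nR^{1+\eta}$. Hence the minimax error fraction and that of CMM both lie between $R^{1+\eta}$ and $R^{1-\eta}$, up to powers of $r$ and the additive term.

If the weights are spread out, the two bounds can agree up to a constant factor. For example, take $r$ fixed and $\theta_i=i/n$. Under the hypotheses of the two theorems, both bounds are of order $n/I$. For these weights, \cite[Theorem~2]{CLX} bounds the number of errors by a quantity of order $n/I^{1/4}$.

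Theorem~\ref{thm:sharp} is not obtained by bounding $\Yh-Y^*$. Suppose that node $i$ has more than $\lambda d_i\,d(C_b)\approx\rho d_i/r$ neighbors in a wrong cluster $b$. Rotating the $i$-th row of $\Psi$ towards $e_b$ then increases the objective, so $Y^*$ is not optimal. For $r\ge3$, such a node may still have more neighbors in its own cluster than in any other. To reach the exponent $I$ we have to show that CMM labels these nodes correctly.

\subsection{Theory of perfect clustering}

\begin{theorem}\label{thm:exact}
Under the assumptions of Theorem~\ref{thm:sharp}, the following hold with probability at least $1-r^K\Sigma(1-\eta)-n^{-7}$. The program \eqref{eq:sdp} has a unique solution. It equals $UU^\top$ for a nonnegative $n\times r$ matrix $U$ with $U_{iz_i}>U_{ib}$ for all $i$ and all $b\ne z_i$. CMM misclassifies no node.
\end{theorem}

In the SBM with $r=n^{o(1)}$ and $\alpha$ fixed, the failure probability tends to zero when $(1-2\eta)\frac nr(\sqrt p-\sqrt q)^2\ge\log n$. As $\eta\to0$ this is the information-theoretic threshold \cite{ZZ}. In the DCSBM, \cite[Theorem~3]{CLX} proves $\Yh=Y^*$ when $\min_i\theta_iI$ exceeds a large multiple of $\log n$. For exact labels, Theorem~\ref{thm:exact} brings that multiple arbitrarily close to one. It also allows some much lighter nodes, because only the sum $\Sigma(1-\eta)$ matters.

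\section{Related work}\label{sec:related}

The closest statistical result is that of Gao et al.\ \cite{GMZZ}, who found the rate \eqref{eq:rate}, extending \cite{ZZ}. Rescale $\theta$ to have mean one, as they do. Their upper bound for maximum likelihood assumes $\min_i\theta_i\gtrsim1$. The guarantee for the first stage of their polynomial-time method assumes bounded $p/q$, and it is informative only if
\[
n(p-q)^2/p\gtrsim r^5\|\theta\|_\infty^2 .
\]
In the same units, \eqref{eq:snr} is $n(p-q)^2/p\ge L^2r^2$. For fixed $r$ we also allow unbounded $p/q$, in both the upper and the lower bound. Their parameter space is wider than ours in other respects: it permits unequal clusters and unequal entries of $B$. Jin, Ke and Luo \cite{JKL} prove an exponential rate for SCORE, without the sharp constant. Arts \cite{Arts} gives an explicit exact recovery condition for the combinatorial profile likelihood estimator in a Poisson DCSBM.

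For semidefinite programs under the SBM, the polynomial rates of \cite{GV} were made exponential in \cite{FC1,GiV}, with unspecified constants. The proof of Theorem~\ref{thm:general} uses a weighted form of the decomposition in \cite{FC1}. The sharp exponent for two equal communities is due to \cite{FC2}, and sharp exact recovery for several communities to \cite{HWX,PW}. Guo, Fang and Lu \cite{GFL} determine the tightness boundary and the matrix error exponent of a balanced program when $r\asymp\log n$ and $np/r\asymp\log n$. They recover the labels beyond tightness by adding refinement steps. To our knowledge, Theorem~\ref{thm:sharp} is the first minimax exponent for a semidefinite relaxation without refinement under the DCSBM. For $r\ge3$ and bounded degrees it appears to be new under the SBM as well.

Among all polynomial-time methods for the SBM, Ding et al.\ \cite{DHLSS} reach the minimax exponent when $n(\sqrt p-\sqrt q)^2\gtrsim r^2\log r$. For bounded $p/q$, Theorem~\ref{thm:sharp} replaces $\log r$ by a constant depending on $\eta$. (The factor $r^K$ is absorbed into the exponent because $I\ge L^2r/4$.) Their method also tolerates corrupted nodes, which we do not consider.

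Two further ideas in our proofs are borrowed. Leave-one-out analysis of a fixed-point iteration was developed for phase synchronization by Zhong and Boumal \cite{ZB}, and Zhang \cite{Zhang} applied it to a Lipschitz surrogate of the normalization map. Lemma~\ref{lem:major} follows the Ihara--Bass argument of \cite[Proposition~4.2]{BBK}, keeping the dependence on each row; see also \cite{FM}. The main new step is Lemma~\ref{lem:compare}, which transfers information from the fixed point to a program with entrywise nonnegativity constraints.

\section{Discussion and future work}

In the balanced model, relaxing and rounding modularity loses nothing in the error exponent, however uneven the degrees. Several cases remain open. Theorem~\ref{thm:sharp} has uniform constants when either $r$ or $p/q$ is bounded, but not when both diverge. For general $B$ and unequal clusters we have only Theorem~\ref{thm:general}, whose constant $c$ is not sharp. Finally, our $L$ and $K$ are very large, so the results do not predict performance at moderate signal strength. For experiments with CMM we refer to \cite{CLX}.

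\section{Proofs}\label{sec:proofs}

Throughout, let $W=A-\E A$, $M=A-\lambda dd^\top$, $\bar M=P-\lambda ff^\top$, and
\begin{equation}\label{eq:Z}
Z=M-\bar M=W-\diag(P)-\lambda(dd^\top-ff^\top).
\end{equation}
Put $D_b=d(C_b)$ and $F_b=f(C_b)=G_bH_b$. Write $\Yh=VV^\top$. The rows $v_i$ of $V$ are unit vectors with nonnegative inner products. We often use $x_+\le e^{sx}/s$ for $s>0$, together with the moment bounds of Lemma~\ref{lem:mgf} in the appendix.

The following lemma, also proved in the appendix, bounds the noise by a diagonal matrix whose $i$-th entry depends only on row $i$.

\begin{lemma}\label{lem:major}
Let $t_i\ge\max(1,\theta_i\sqrt{np})$ be deterministic. Put $Q_i=\sum_jW_{ij}^2/t_j$ and $\omega_i=t_i+Q_i$. There is an absolute constant $C_*$ such that $\pm W\preceq C_*\diag(\omega)$ with probability at least $1-n^{-10}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:pf-general}

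Take $t_i=1+\theta_i\sqrt{np}$, and let $\ell=\|\Yh-Y^*\|_{1,\theta}$. Since $\ell\le n^2$, the failure event of Lemma~\ref{lem:major} contributes at most $n^{-8}$ to $\E\ell$.

\paragraph{A deterministic bound.} Work on the event of Lemma~\ref{lem:major}. Define
\[
\bar v_a=\frac1{G_a}\sum_{i\in C_a}\theta_iv_i,\quad \Delta_i=v_i-\bar v_{z_i},\quad x_{ib}=\ip{v_i}{\bar v_b}-\one_{\{z_i=b\}},\quad \bar x_{ab}=\frac1{G_a}\sum_{i\in C_a}\theta_ix_{ib}.
\]
Expanding $\ip{\Delta_i}{\Delta_j}$ gives
\[
(\Yh-Y^*)_{ij}=x_{iz_j}+x_{jz_i}-\bar x_{z_iz_j}+\ip{\Delta_i}{\Delta_j}.
\]
The matrix $\Yh-Y^*$ has constant sign on each block, so $\ell=\sum_{i,b}\theta_iG_b|x_{ib}|$. Also $\sum_{i\in C_a}\theta_i\|\Delta_i\|^2=G_a(1-\|\bar v_a\|^2)=\sum_{i\in C_a}\theta_i|x_{ia}|$. Hence
\begin{equation}\label{eq:budget}
\sum_{i,b}\theta_iG_b|2x_{ib}-\bar x_{z_ib}|\le3\ell,\qquad\sum_i\theta_iG_{z_i}\|\Delta_i\|^2\le\ell .
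\end{equation}
Moreover $|2x_{ib}-\bar x_{z_ib}|\le2$ and $\|\Delta_i\|^2\le2$.

By \eqref{eq:gap}, $\ip{\bar M}{\Yh-Y^*}\le-\delta\ell$. Since $f^\top\Delta=0$, \eqref{eq:Z} gives $\ip Z{\Delta\Delta^\top}\le\ip W{\Delta\Delta^\top}$. Optimality of $\Yh$ therefore implies
\[
\delta\ell\le\ip Z{\Yh-Y^*}\le\sum_{i,b}(Z\Psi)_{ib}(2x_{ib}-\bar x_{z_ib})+C_*\sum_i\omega_i\|\Delta_i\|^2 .
\]
Split the coefficients at the levels $k_{ib}=\delta\theta_iG_b/8$. By \eqref{eq:budget}, the parts below these levels contribute at most $\delta\ell/2$. Thus
\begin{equation}\label{eq:det}
\ell\le\frac4\delta\sum_{i,b}\big(|(Z\Psi)_{ib}|-k_{ib}\big)_++\frac4\delta\sum_i\big(C_*\omega_i-k_{iz_i}\big)_+ .
\end{equation}

\paragraph{The first sum.} Fix $i\in C_a$ and $b$. Condition \eqref{eq:gap} gives $\lambda F_b\le B_{bb}G_b/H_b\le1$ and $\lambda H_aH_b\le\sqrt{B_{aa}B_{bb}}\le p$. Consequently
\[
\lambda f_i\le1,\qquad \lambda f_iF_b\le p\theta_iG_b,\qquad \delta\theta_iG_b\le f_i .
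\]
The last inequality follows from $\delta\le\lambda H_aH_b$ if $b\ne a$, and from $\delta\le B_{aa}$ if $b=a$. We have $|(Z\Psi)_{ib}|\le|S_1|+|S_2|+6|S_3|+S_4$, where
\begin{align*}
S_1&=\textstyle\sum_{j\in C_b}(A_{ij}-P_{ij}),& S_2&=\lambda F_b(d_i-f_i),\\
S_3&=\tfrac12\lambda f_i(D_b-F_b),& S_4&=\lambda(d_i-3f_i)_+|D_b-F_b| .
\end{align*}
Note that $0\le F_b-\E D_b\le B_{bb}G_b\le H_b$. So each of $S_1,S_2,S_3$ has the form $c_0+\sum_{j<k}c_{jk}W_{jk}$, with all coefficients in $[-1,1]$ and $\sum c_{jk}^2P_{jk}\le p\theta_iG_b$. Lemma~\ref{lem:mgf}(a) with $s=\delta/(128p)$ gives
\[
\E\big(|S_l|-k_{ib}/8\big)_+\le\frac{Cp}\delta e^{-c\delta^2\theta_iG_b/p},\qquad l=1,2,3 .
\]
For $S_4$, use $(x-3f_i)_+^2\le2e^{-3f_i}(e^x-1)$ for $x\ge0$ and $\E e^{d_i}\le e^{2f_i}$. These give $\E(d_i-3f_i)_+^2\le4f_ie^{-f_i}$. Also $\E(D_b-F_b)^2\le2F_b+(B_{bb}G_b)^2\le3F_b$. By Cauchy--Schwarz, $\E S_4\le4e^{-f_i/2}\le4e^{-\delta\theta_iG_b/2}$. Since $\delta\le p$, the first sum in \eqref{eq:det} contributes at most the first term of \eqref{eq:general}.

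\paragraph{The second sum.} Let $i\in C_a$. Lemma~\ref{lem:mgf}(b) gives $\E e^{\omega_i}\le\exp(1+3\theta_i\sqrt{np})$. If $\delta G_a\ge48C_*\sqrt{np}$, it follows that $\E(C_*\omega_i-k_{ia})_+\le Ce^{-c\delta\theta_iG_a}$. Otherwise, use $1\le e^{-x}+x$ with $x=\delta\theta_iG_a$ to get
\[
\E\omega_i\le1+2\theta_i\sqrt{np}\le e^{-\delta\theta_iG_a}+C\theta_i\sqrt{np}.
\]
Summing over $i$ completes the proof.\qed

\subsection{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:exact}}\label{sec:pf-sharp}

The constants $C$ and those in $O(\cdot)$ now depend only on $\eta$ and $\alpha$. We choose $\tau>0$ small enough in terms of $\eta$ and $\alpha$. Constants $C_\tau$ may also depend on $\tau$, and $K$ is chosen last. Set
\begin{gather*}
L=\tau^{-2},\qquad \xi=\tau^3r^{-4},\qquad \Sigma=\Sigma(1-\eta),\\
m=(p-q)g,\qquad h=(p+(r-1)q)g,\qquad \sigma=(p-q)/p,\qquad J=\sigma m .
\end{gather*}
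Then $I\le J\le4I$ and $J\le m\le pg\le h$. From \eqref{eq:snr}, $p\le1$ and $rg\le n$ we get
\begin{equation}\label{eq:basic}
gJ\ge L^2n,\qquad n/r\ge g\ge L\sqrt n,\qquad P_{ii}\le p\theta_i\le m\theta_i/L .
\end{equation}
From \eqref{eq:beta} we get $\rho/r\le pg/h$ and $(\rho-1)/r=(\beta-1/r)m/h$.

We always have $\mathcal L\le n+rgI\le2rgJ$. Both theorems are therefore trivial unless
\begin{equation}\label{eq:nontrivial}
\Sigma\le2r^{1-K}gJ,
\end{equation}
which we assume from now on.

\paragraph{Step 1: a high-probability event.}
Use Lemma~\ref{lem:major} with $t_i=\tau m\theta_i+2/\tau$. Define
\[
w_{ib}=\sum_{j\in C_b}W_{ij},\qquad w_i=\sum_bw_{ib},\qquad\zeta_i=\max\Big\{\max_b|w_{ib}|,\ \frac{pg}h|w_i|\Big\}.
\]
Since $\sum_jP_{ij}/t_j\le np\theta_i/(\tau m)\le\tau^3m\theta_i$, Lemma~\ref{lem:mgf}(b) gives $\E e^{(2/\tau)(Q_i-t_i)}\le e^{-m\theta_i}$. Hence
\begin{equation}\label{eq:Qtail}
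\P(Q_i>t_i)\le e^{-\theta_iJ},\qquad\E(Q_i-t_i)_+\le e^{-\theta_iJ}.
\end{equation}
Each of the $r+1$ sums in $\zeta_i$ has log moment generating function at most $2s^2pg\theta_i$ for $|s|\le1$. Taking $s=\pm\sigma x/4$ gives
\begin{equation}\label{eq:ztail}
\P(\zeta_i>xm\theta_i)\le3re^{-x^2\theta_iJ/8},\qquad0<x\le4 .
\end{equation}

Call $i$ \emph{regular} if $m\theta_i\ge2/\tau^2$ and $Q_i\le t_i$. A regular node has $\omega_i\le2t_i\le4\tau m\theta_i$. By \eqref{eq:Qtail}, node $i$ fails to be regular with probability at most $C_\tau e^{-\theta_iJ}$. Call $i$ \emph{typical} if it is regular and $\zeta_i\le\tau m\theta_i$. Put $\vol(S)=\sum_{i\in S}(m\theta_i+\omega_i)$. Let $\Omega$ be the set of graphs for which
\begin{enumerate}
\item[(i)] $\pm W\preceq C_*\diag(\omega)$;
\item[(ii)] $|D_b-F_b|\le\sigma F_b/(L\sqrt r)$ for all $b$;
\item[(iii)] the set of atypical nodes has volume at most $\xi mg$.
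\end{enumerate}

\begin{lemma}\label{lem:event}
If $K$ is large enough, then $\P(\Omega^c)\le3n^{-10}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:major} handles (i).

For (ii), let $x=\sigma/(L\sqrt r)$. By \eqref{eq:snr}, $xg\ge\sqrt{n/r}$, so $0\le F_b-\E D_b\le pG_b\le F_b/G_b\le xF_b/2$. Lemma~\ref{lem:mgf}(a), applied to $(D_b-\E D_b)/2$, gives $\P(|D_b-\E D_b|>xF_b/2)\le2e^{-x^2F_b/64}$. As $F_b\ge pg^2/2$, \eqref{eq:basic} gives $x^2F_b\ge n/(2r)\ge L\sqrt n/2$. A union bound over $b$ suffices.

For (iii), let $s=\tau^2/48$ and $\phi_i=(m\theta_i+\omega_i)\one_{\{i\text{ atypical}\}}$. By \eqref{eq:ztail}, $\P(i\text{ atypical})\le C_\tau re^{-6s\theta_iJ}$. By Lemma~\ref{lem:mgf}(b), $\E e^{2s\sigma(m\theta_i+\omega_i)}\le2e^{4s\theta_iJ}$. Cauchy--Schwarz then gives $\E e^{s\sigma\phi_i}\le1+C_\tau re^{-s\theta_iJ}$. Since $\phi_i$ depends only on row $i$, Lemma~\ref{lem:finner} yields
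\[
\E\exp\Big(\frac{s\sigma}2\sum_i\phi_i\Big)\le e^\mu,\qquad\mu:=C_\tau r\sum_ie^{-s\theta_iJ}.
\]
By H\"older's inequality, \eqref{eq:basic} and \eqref{eq:nontrivial},
\[
\mu\le C_\tau r\,n^{1-s}\Sigma^s\le C_\tau r\,gJ\,(2r^{1-K})^s .
\]
If (iii) fails, then $\frac{s\sigma}2\sum_i\phi_i>y:=s\xi gJ/2$, and $y\ge n/(C_\tau r^4)$. Because $r\ge2$, we have $\mu\le y/2$ for large $K$. Markov's inequality and convexity bound the failure probability by
\[
\frac{e^\mu-1}{e^y-1}\le\frac{2\mu}ye^{-y/2}\le C_\tau r^5(2r^{1-K})^s\Big(\frac{r^4}n\Big)^{10}.
\]
This is at most $n^{-10}$ for large $K$.
\end{proof}

For a vector or matrix $X$ with $n$ rows, put
\[
\|X\|_\omega^2=\sum_i\omega_i\|X_i\|^2,\qquad\|X\|_{1/\omega}^2=\sum_i\|X_i\|^2/\omega_i .
\]
For an $n\times n$ matrix $N$, let $\|N\|_{\rm op}=\sup_X\|NX\|_{1/\omega}/\|X\|_\omega$. This is the spectral norm of $\diag(\omega)^{-1/2}N\diag(\omega)^{-1/2}$. Let $N_{SS}$ be $N$ with its entries outside $S\times S$ set to zero.

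\begin{lemma}\label{lem:facts}
The following hold on $\Omega$.
\begin{enumerate}
\item[(a)] $D_b=gh(1+O(\tau/\sqrt r))$, $\lambda=\frac\rho{rgh}(1+O(\tau\sigma))$, and
\[
\bar M_{ij}=(p-q)\theta_i\theta_j\big(\one_{\{z_i=z_j\}}-\beta+O(\tau)\big).
\]
The last bracket depends only on $(z_i,z_j)$ and has absolute value at most $1$.
\item[(b)] $(M\Psi)_{ib}=m\theta_i(\one_{\{z_i=b\}}-\beta)+w_{ib}-\frac\rho rw_i+O\big(\tau(m\theta_i+\zeta_i)\big)$.
\item[(c)] $\omega(C_a)\le6\tau mg$, $\|d-f\|_{1/\omega}\le C\sqrt{\tau mrg}$, and $\|d\|_{1/\omega}\le Ch\sqrt{rg/(\tau m)}$. Moreover $\|Z\|_{\rm op}\le\kappa$ for an absolute constant $\kappa\ge1$.
\item[(d)] If $\theta(S)\le8\xi g$, then $\|\bar M_{SS}\|_{\rm op}\le1$ and $\|M_{SS}\|_{\rm op}\le2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|H_a-h|=(p-q)|G_a-g|\le\sigma h/(L\sqrt r)$ and $\sum_aG_a=rg$. With (ii), this gives the estimates of $D_b$ and $\lambda$. By \eqref{eq:beta}, $\lambda H_aH_b=(q+\beta(p-q))(1+O(\tau\sigma))$, and the error here is $O(\tau(p-q))$. The bracket is at most $1$ in absolute value because $\alpha\le\beta\le\frac12+\eps$.

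(b) By \eqref{eq:Z},
\[
(Z\Psi)_{ib}=w_{ib}-P_{ii}\one_{\{z_i=b\}}-\lambda D_b(w_i-P_{ii})-\lambda f_i(D_b-F_b).
\]
Here $\lambda D_b=\frac\rho r(1+O(\tau))$ and $\frac\rho r|w_i|\le\zeta_i$. The last term and $P_{ii}$ are $O(\tau m\theta_i)$, by (ii) and \eqref{eq:basic}. Now add $(\bar M\Psi)_{ib}$, using (a).

(c) Splitting $C_a$ into typical and atypical nodes gives $\omega(C_a)\le4\tau mG_a+\xi mg$. Hence $\|\one\|_\omega^2\le6\tau mrg$. By (i), $\|W-\diag(P)\|_{\rm op}\le C_*+1$, which bounds $d-f=(W-\diag(P))\one$. Since $\omega_i\ge\tau m\theta_i$, we have $\|f\|_{1/\omega}^2\le4h^2rg/(\tau m)$. The bound on $d$ follows because $\tau m\le h$. Finally,
\[
\lambda\|dd^\top-ff^\top\|_{\rm op}\le\lambda\big(\|d\|_{1/\omega}+\|f\|_{1/\omega}\big)\|d-f\|_{1/\omega},
\]
which is at most an absolute constant.

(d) By (a) and Cauchy--Schwarz, $\|\bar M_{SS}\|_{\rm op}\le(p-q)\sum_{i\in S}\theta_i^2/\omega_i\le\theta(S)/(\tau g)\le1$.
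\end{proof}

\paragraph{Step 2: a fixed point of rank $r$.}
Let $\mathcal K=\{u\in\mathbb R^r:u\ge0,\ \|u\|\le1\}$. The Euclidean projection onto $\mathcal K$ is $\Pi(y)=y_+/\max(1,\|y_+\|)$, and it is $1$-Lipschitz. Put $\gamma_i=4\kappa\omega_i$.

\begin{lemma}\label{lem:fixed}
On $\Omega$ there are a matrix $U$, with rows $u_i\in\mathcal K$, and a set $T$ with $\vol(T^c)\le2\xi mg$, such that $u_i=\Pi((MU)_i/\gamma_i)$ for all $i$. For $i\in T$ we have $u_i=e_{z_i}$ and
\begin{equation}\label{eq:field}
(MU)_{ib}=m\theta_i\big(\one_{\{z_i=b\}}-\beta+O(\tau^{1/4})\big).
\end{equation}
The matrix $X=U-\Psi$ satisfies
\begin{equation}\label{eq:X}
\|X\|_\omega^2\le4\xi mg,\qquad\|(\bar MX)_i\|\le3\xi m\theta_i\quad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal U$ consist of those $U\in\mathcal K^n$ for which $\{i:u_i\ne e_{z_i}\}$ has volume at most $2\xi mg$. It contains $\Psi$, and it is closed, being a finite union of closed sets. Define $\Phi(U)_i=\Pi((MU)_i/\gamma_i)$.

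Let $U\in\mathcal U$. The rows of $X=U-\Psi$ have norm at most $\sqrt2$, so \eqref{eq:X} follows from Lemma~\ref{lem:facts}(a). Let $T$ be the set of typical nodes with $\|(ZX)_i\|\le\tau^{1/4}m\theta_i$. A typical node outside $T$ has volume at most $2m\theta_i$. It contributes at least $m\theta_i/(4\sqrt\tau)$ to $\|ZX\|_{1/\omega}^2\le4\kappa^2\xi mg$. Therefore
\[
\vol(T^c)\le(1+32\kappa^2\sqrt\tau)\,\xi mg\le2\xi mg .
\]
For $i\in T$, Lemma~\ref{lem:facts}(b) and $MU=M\Psi+\bar MX+ZX$ give \eqref{eq:field}. Thus only coordinate $z_i$ of $(MU)_i$ is positive, and it exceeds $\gamma_i=O(\tau m\theta_i)$. Hence $\Phi(U)_i=e_{z_i}$, and $\Phi$ maps $\mathcal U$ into itself.

For $U,U'\in\mathcal U$, the four matrices $U,U',\Phi(U),\Phi(U')$ agree with $\Psi$ outside a set $S$ with $\theta(S)\le8\xi g$. By Lemma~\ref{lem:facts}(d),
\[
\|\Phi(U)-\Phi(U')\|_\omega\le\frac1{4\kappa}\|M_{SS}(U-U')\|_{1/\omega}\le\frac12\|U-U'\|_\omega .
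\]
Take $U$ to be the unique fixed point of $\Phi$ in $\mathcal U$.
\end{proof}

\paragraph{Step 3: comparison with the solution of the program.}
Let $T_a=T\cap C_a$, so that $\theta(T_a)=g(1+O(\tau))$. Let $\bar V$ have rows $\bar v_a=\theta(T_a)^{-1}\sum_{i\in T_a}\theta_iv_i$. Put
\[
\Gamma=\bar V\bar V^\top,\qquad\Delta=V-U\bar V .
\]
All the numbers $\ip{v_i}{\bar v_b}$ and $\Gamma_{ab}$ are nonnegative. For $i\in T_a$ we have $\Delta_i=v_i-\bar v_a$, so
\begin{equation}\label{eq:center}
\sum_{i\in T_a}\theta_i\Delta_i=0,\qquad\sum_{i\in T_a}\theta_i\|\Delta_i\|^2=\theta(T_a)(1-\Gamma_{aa}).
\end{equation}
The next bound charges only the rows of $U$ that are not unit vectors. A unit row with several positive entries costs nothing.

\begin{lemma}\label{lem:compare}
On $\Omega$, every solution of \eqref{eq:sdp} satisfies
\[
\|\Delta\|_\omega^2+mg\sum_{a\ne b}\Gamma_{ab}\le C\sum_{i:\ \|u_i\|<1}\omega_i .
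\]
\end{lemma}

\begin{proof}
Let $\nu_i=\max(\gamma_i,\|((MU)_i)_+\|)$, $\Lambda=\diag(\nu)-M$ and $N=(-MU)_+$. The fixed-point equation says that $((MU)_i)_+=\nu_iu_i$. Hence $\Lambda U=N$ and $N_{ib}U_{ib}=0$ for all $i,b$. In particular $\ip\Lambda{UU^\top}=0$.

The matrix $Y^\circ=UU^\top+\diag(1-\|u_i\|^2)$ is feasible for \eqref{eq:sdp}. If $\|u_i\|<1$, then $\nu_i=\gamma_i$. Also $|M_{ii}|\le1+\kappa\omega_i\le\gamma_i$. Since $\Yh$ is optimal and has the same diagonal as $Y^\circ$,
\begin{equation}\label{eq:opt}
\ip\Lambda\Yh\le\ip\Lambda{Y^\circ}\le2\sum_{i:\ \|u_i\|<1}\gamma_i .
\end{equation}
Expanding $\Delta=V-U\bar V$ and using $\Lambda U=N$ gives
\begin{equation}\label{eq:identity}
\ip\Lambda\Yh=\ip\Lambda{\Delta\Delta^\top}+2\sum_{i,b}N_{ib}\ip{v_i}{\bar v_b}-\sum_{a\ne b}(U^\top N)_{ab}\Gamma_{ab}.
\end{equation}
We bound the three terms in turn.

By \eqref{eq:center} and the block structure of $\bar M$, we have $\ip{\bar M}{\Delta\Delta^\top}=\ip{\bar M_{T^cT^c}}{\Delta\Delta^\top}$. Lemma~\ref{lem:facts}(c,d) then shows that the first term is at least $(4\kappa-\kappa-1)\|\Delta\|_\omega^2\ge\|\Delta\|_\omega^2$.

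Every summand of the second term is nonnegative. Keep those with $i\in T_a$ and $b\ne a$. By \eqref{eq:field}, the term is at least $2mg(\beta-C\tau^{1/4})\sum_{a\ne b}\Gamma_{ab}$.

For the third term, the column $U_{\cdot a}$ has entries in $[0,1]$ and is supported on $C_a\cup T^c$. So $\|U_{\cdot a}\|_\omega^2\le8\tau mg$. For $a\ne b$, Lemma~\ref{lem:facts}(a,c) and $\theta(T^c)\le2\xi g$ give
\[
(U^\top N)_{ab}\le\sum_{i,j}U_{ia}|\bar M_{ij}|U_{jb}+\|U_{\cdot a}\|_\omega\|ZU_{\cdot b}\|_{1/\omega}\le mg(\beta+C\tau).
\]
As $\beta\ge\alpha$, the right side of \eqref{eq:identity} is at least $\|\Delta\|_\omega^2+\frac\alpha2mg\sum_{a\ne b}\Gamma_{ab}$. Combine this with \eqref{eq:opt}.
\end{proof}

\paragraph{Step 4: the fixed point follows the plurality vote.}
We first show that $U$ depends only weakly on the edges at any one node.

\begin{lemma}\label{lem:stable}
Suppose that two graphs $A,A'\in\Omega\cap\{Q_i\le t_i\}$ differ only in edges at node $i$. Then their fixed points satisfy $\|U-U'\|_\omega\le C\sqrt{t_i}$.
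\end{lemma}

\begin{proof}
Primes denote quantities computed from $A'$. Let $\psi_j=A_{ij}-A'_{ij}$. Then $\|\psi\|_{1/\omega}\le\sqrt{Q_i}+\sqrt{Q_i'}\le2\sqrt{t_i}$.

Fix $j\ne i$. We have $|\omega_j-\omega_j'|\le|\psi_j|$ and $d_j-d_j'=\psi_j$. The vectors $d/\|d\|_1$ and $d'/\|d'\|_1$ differ by at most $4\|\psi\|_1/\|d\|_1$ in $\ell_1$ norm. Therefore
\[
\|((M-M')U')_j\|\le(1+\rho)|\psi_j|+4\lambda d_j\|\psi\|_1 .
\]
The equation $u=\Pi(y/\gamma)$ holds exactly when $y-\gamma u$ lies in the normal cone of $\mathcal K$ at $u$. It follows that $u_j'=\Pi\big([(M'U')_j+(\gamma_j-\gamma_j')u_j']/\gamma_j\big)$. Since $\Pi$ is $1$-Lipschitz,
\begin{equation}\label{eq:rowj}
4\kappa\omega_j\|u_j-u_j'\|\le\|(M(U-U'))_j\|+C|\psi_j|+4\lambda d_j\|\psi\|_1 .
\end{equation}
By Lemma~\ref{lem:facts}(a,c),
\[
\lambda\|d\|_{1/\omega}\|\psi\|_1\le\lambda\|d\|_{1/\omega}\|\one\|_\omega\|\psi\|_{1/\omega}\le C\|\psi\|_{1/\omega}.
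\]
The matrix $U-U'$ is supported on a set $S$ with $\theta(S)\le4\xi g$. Take the $\|\cdot\|_{1/\omega}$ norm of \eqref{eq:rowj} over $j\in S\setminus\{i\}$, and use $\omega_i\|u_i-u_i'\|^2\le4t_i$ for the remaining row. Lemma~\ref{lem:facts}(d) gives $\|U-U'\|_\omega\le\frac12\|U-U'\|_\omega+C\sqrt{t_i}$.
\end{proof}

Fix an ordering of all graphs on $[n]$. For each $i$, take the first graph in $\Omega\cap\{Q_i\le t_i\}$ that agrees with $A$ away from node $i$. Let $X^{(i)}$ be its fixed point minus $\Psi$, and let $X^{(i)}=0$ if there is no such graph. By construction, $X^{(i)}$ is independent of row $i$ of $A$. Its entries lie in $[-1,1]$, and its nonzero rows have total $\theta$-weight at most $2\xi g$.

Call a node $i\in C_a$ \emph{good} if it is regular, $\zeta_i\le3m\theta_i$, and
\begin{align}
\max_b|(WX^{(i)})_{ib}|&\le\eps m\theta_i/4,\label{eq:cavity}\\
\min_{b\ne a}\,(m\theta_i+w_{ia}-w_{ib})&\ge12\eps m\theta_i .\label{eq:vote}
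\end{align}
Let $\mathcal B$ be the set of nodes that are not good.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] $\E|\mathcal B|+\sigma\,\E\vol(\mathcal B)\le C_\tau r\Sigma$.
\item[(b)] On $\Omega$, every good node $i\in C_a$ has $\|u_i\|=1$ and $U_{ia}-U_{ib}\ge\eps/(8\sqrt r)$ for all $b\ne a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on $X^{(i)}$. By Lemma~\ref{lem:mgf}(a), the log moment generating function of $(WX^{(i)})_{ib}$ at $\pm8\sigma/\eps$ is at most $64\eps^{-2}e^{8/\eps}\xi\,\theta_iJ\le\theta_iJ$. So \eqref{eq:cavity} fails with probability at most $2re^{-\theta_iJ}$.

For \eqref{eq:vote}, define $s>0$ and $I_s$ by
\[
e^{-s}=\max\big(\sqrt{q/p},\ \eta/8\big),\qquad I_s=g\,(p+q-pe^{-s}-qe^s).
\]
If $e^{-s}=\sqrt{q/p}$, then $I_s=I$. Otherwise $qe^s\le pe^{-s}=p\eta/8$. In both cases $I_s\ge(1-\eta/4)I$. Also
\[
sm\le e^s(1-e^{-s})m\le\frac8\eta\big(1-\sqrt{q/p}\big)m\le\frac{16I}\eta .
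\]
Lemma~\ref{lem:mgf}(a) gives $\log\E e^{-s(w_{ia}-w_{ib})}\le(1+\eps)\theta_i(sm-I_s)$. Hence
\[
\P(m\theta_i+w_{ia}-w_{ib}<12\eps m\theta_i)\le e^{\theta_i(13\eps sm-I_s)}\le e^{-(1-\eta/2)\theta_iI}.
\]
Together with \eqref{eq:Qtail} and \eqref{eq:ztail}, this shows $\P(i\in\mathcal B)\le C_\tau re^{-(1-\eta/2)\theta_iI}$. To bound the volume, use $\omega_i\le2t_i+(Q_i-t_i)_+$, the second part of \eqref{eq:Qtail}, and $\sigma(m\theta_i+2t_i)\le C_\tau e^{\eta\theta_iI/2}$.

(b) Let $X=U-\Psi$. By \eqref{eq:Z},
\[
(MX)_i=(WX)_i+(\bar MX)_i-P_{ii}X_i-\lambda(d_i-f_i)\,d^\top X-\lambda f_i\,(d-f)^\top X .
\]
Lemma~\ref{lem:facts}(c) and \eqref{eq:X} give $\|(d-f)^\top X\|\le C\tau mg$. Also $\|f^\top X\|\le C\xi gh$, so $\|d^\top X\|\le C\tau gh$. Moreover $\lambda\le C/(rgh)$ and $|d_i-f_i|/r\le\zeta_i+P_{ii}$. Every term on the right except the first therefore has norm $O(\tau m\theta_i)$. By Cauchy--Schwarz and Lemma~\ref{lem:stable},
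\[
\|(W(X-X^{(i)}))_i\|\le\sqrt{Q_i}\,\|X-X^{(i)}\|_\omega\le Ct_i=O(\tau m\theta_i).
\]
Put $y=(MU)_i$. From Lemma~\ref{lem:facts}(b) and \eqref{eq:cavity} we conclude that
\[
|y_b-\tilde y_b|\le\frac{\eps m\theta_i}2,\qquad\tilde y_b:=m\theta_i(\one_{\{a=b\}}-\beta)+w_{ib}-\frac\rho rw_i .
\]
By \eqref{eq:vote}, $y_a-y_b\ge\eps m\theta_i$ for $b\ne a$. Furthermore, by \eqref{eq:tune} and \eqref{eq:vote},
\[
\tilde y_a=\frac1r\sum_{b\ne a}(m\theta_i+w_{ia}-w_{ib})-\Big(\beta-\frac1r\Big)\Big(m\theta_i+\frac mhw_i\Big)\ge(6\eps-4\eps)m\theta_i .
\]
Thus $\gamma_i\le\eps m\theta_i\le y_a\le8m\theta_i$. It follows that $u_i=y_+/\|y_+\|$ and $\|y_+\|\le8\sqrt r\,m\theta_i$, which proves (b).
\end{proof}

\paragraph{Step 5: rounding.}
Work on $\Omega$. By Lemmas~\ref{lem:compare} and~\ref{lem:good}(b),
\begin{equation}\label{eq:close}
\|\Delta\|_\omega^2+mg\sum_{a\ne b}\Gamma_{ab}\le C\vol(\mathcal B).
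\end{equation}
Suppose first that $\vol(\mathcal B)\le\xi mg$, and put $\chi=\sqrt{r\xi/\tau}=\tau r^{-3/2}$. From \eqref{eq:center}, \eqref{eq:close} and $\omega_i\ge\tau m\theta_i$ we get
\[
\sum_{a,b}|\Gamma_{ab}-\one_{\{a=b\}}|\le C\xi/\tau\le C\chi .
\]
The matrices $V-\Psi\bar V$ and $\Delta$ agree on $T$, so $\|V-\Psi\bar V\|_\omega^2\le C\xi mg$. By Lemma~\ref{lem:facts}(c),
\begin{equation}\label{eq:dsum}
\sum_kd_k\|v_k-\bar v_{z_k}\|\le\|d\|_{1/\omega}\|V-\Psi\bar V\|_\omega\le C\chi gh .
\end{equation}
Since $|\Yh_{ik}-\Gamma_{z_iz_k}|\le\|v_i-\bar v_{z_i}\|+\|v_k-\bar v_{z_k}\|$, these bounds give
\[
\mathcal D:=\sum_id_i\dist(\Yh_i,Y_i^*)\le Cr\chi(gh)^2 .
\]

Let $y_a^*$ be the indicator vector of $C_a$. As in \cite{CLX}, taking from each $C_a$ the row of $\Yh$ nearest to $y_a^*$ gives medoids of cost at most $2\mathcal D$. The medoids chosen by CMM thus cost at most $40\mathcal D/3$. Summing the triangle inequality over $i\in C_a$ with weights $d_i$ gives $D_a\min_l\dist(c_l,y_a^*)\le43\mathcal D/3$. So each $y_a^*$ is within $C\tau gh/\sqrt r$ of a medoid. The $y_a^*$ are at mutual distances at least $gh$, so these medoids are distinct. Relabel them so that $c_a$ is the one near $y_a^*$, and let $\mathcal E$ be the resulting misclassified set.

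For all $i$ and $b$,
\[
\dist(\Yh_i,y_b^*)=\sum_kd_k\Yh_{ik}+D_b-2\sum_{k\in C_b}d_k\Yh_{ik}.
\]
By \eqref{eq:dsum}, the last sum is $D_b\ip{v_i}{\bar v_b}+O(\chi gh)$. Also $\ip{v_i}{\bar v_b}=(U\Gamma)_{ib}+\ip{\Delta_i}{\bar v_b}=U_{ib}+O(\chi+\|\Delta_i\|)$. Using Lemma~\ref{lem:facts}(a) for $D_b$, we obtain
\[
\dist(\Yh_i,c_b)=\sum_kd_k\Yh_{ik}+gh\Big(1-2U_{ib}+O\big(\tau/\sqrt r+\|\Delta_i\|\big)\Big).
\]
By Lemma~\ref{lem:good}(b), every good node with $\|\Delta_i\|\le\tau/\sqrt r$ is labeled correctly. Hence
\begin{equation}\label{eq:final}
m\,\theta(\mathcal E)\le\vol(\mathcal B)+r\tau^{-3}\|\Delta\|_\omega^2\le C_\tau r^5\vol(\mathcal B).
\end{equation}
If instead $\vol(\mathcal B)>\xi mg$, the same final bound holds for any labeling, because $\theta(\mathcal E)\le rg$.

\paragraph{Conclusion.}
Since $1\le e^{-x}+x$ and $I\le\sigma m$, we have $\mathcal L\le\Sigma+2\sigma m\,\theta(\mathcal E)$. By \eqref{eq:final} and Lemma~\ref{lem:good}(a), $\E[\mathcal L\one_\Omega]\le C_\tau r^6\Sigma\le r^K\Sigma$ for large $K$. Also $\mathcal L\le2n^2$, so Lemma~\ref{lem:event} gives $\E[\mathcal L\one_{\Omega^c}]\le6n^{-8}\le n^{-7}$. This proves Theorem~\ref{thm:sharp}.

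The event $\Omega\cap\{\mathcal B=\emptyset\}$ has probability at least $1-r^K\Sigma-n^{-7}$. On it, \eqref{eq:close} and \eqref{eq:center} force $\Delta=0$ and $\Gamma_{ab}=\one_{\{a=b\}}$. So every solution equals $UU^\top$. The other claims of Theorem~\ref{thm:exact} follow from Lemma~\ref{lem:good}(b) and \eqref{eq:final}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pf-lower}

We reduce to testing one label at a time, following \cite{ZZ,GMZZ}. The constants $C$ and those in $O(\cdot)$ are absolute in this subsection.

\paragraph{Reduction to testing.}
Start from a $2L$-balanced partition, numbered so that $C_1$ carries at least a fraction $1/r$ of $\Sigma(1+\eta)$. By \eqref{eq:basic}, $|C_1|\ge g/2\ge4L\sqrt r$ for large $L_0$. Let $S$ consist of the $\lfloor|C_1|/(4L\sqrt r)\rfloor$ lightest nodes of $C_1$. Then
\[
\theta(S)\le\frac g{2L\sqrt r},\qquad\sum_{i\in S}e^{-(1+\eta)\theta_iI}\ge\frac{\Sigma(1+\eta)}{8Lr^{3/2}} .
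\]
Move each node of $S$ to cluster $2$ independently with probability $1/2$. Every resulting partition is $L$-balanced.

Give each $i\in S$ its own partner $i'\in C_1\setminus S$, and guess that $z_i=1$ exactly when $\hat z_i=\hat z_{i'}$. If the guess is wrong, then $i$ or $i'$ lies in $\mathcal E(\pi)$, whatever $\pi$ is. Given the other labels, let $\mu_1$ and $\mu_2$ be the laws of row $i$ under $z_i=1$ and $z_i=2$. The guess is wrong with conditional probability at least $\frac12\sum\min(\mu_1,\mu_2)$. It suffices to prove that
\begin{equation}\label{eq:twopoint}
\sum\min(\mu_1,\mu_2)\ge c_\eta e^{-(1+\eta)\theta_iI}.
\end{equation}

\paragraph{The testing error.}
By continuity we may assume $q>0$. For $x,y>0$, put $\varphi(x,y)=\sqrt{xy}\log(x/y)-x+y$. Then
\begin{equation}\label{eq:elem}
\sqrt{xy}\log^2(x/y)\le4(\sqrt x-\sqrt y)^2,\qquad|\varphi(x,y)|\le(\sqrt x-\sqrt y)^2 .
\end{equation}
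Indeed, with $x/y=e^{4u}$ and $u\ge0$, these read $u\le\sinh u$ and $1-2u\le e^{-2u}$.

The laws $\mu_1$ and $\mu_2$ differ only in the edges from $i$ to the nodes $j$ of clusters $1$ and $2$. Each of these two sets of nodes has weight $g(1+O(1/L))$. For such an edge, let $\epsilon_j=\theta_i\theta_j(\sqrt p-\sqrt q)^2$. The squared difference of the square roots of its two probabilities is $\epsilon_j$ for the outcome $1$, and at most $2p\epsilon_j$ for the outcome $0$. Its Hellinger affinity is therefore $\exp(-(1+O(p))\epsilon_j/2)$. Multiplying over $j$,
\[
\mathcal A:=\sum\sqrt{\mu_1\mu_2}=\exp\big(-(1+O(1/L))\theta_iI\big).
\]
Let $\widetilde\E$ denote expectation under the product law $\sqrt{\mu_1\mu_2}/\mathcal A$, and let $\ell=\log(\mu_1/\mu_2)$. By \eqref{eq:elem}, the contribution of edge $j$ to $\ell$ has second moment $O(\epsilon_j)$. Its mean is $\pm\theta_i\theta_j\varphi(p,q)+O(p\epsilon_j)$, with opposite signs in the two clusters. So $\ell$ has variance $O(\theta_iI)$ and mean $O(\theta_iI/L)$. By Jensen's inequality,
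\[
\sum\min(\mu_1,\mu_2)=\mathcal A\,\widetilde\E e^{-|\ell|/2}\ge\exp\big(-(1+C/L)\theta_iI-C\sqrt{\theta_iI}\big).
\]
This gives \eqref{eq:twopoint} once $L_0\ge2C/\eta$.\qed

\appendix
\section{Supporting lemmas}

\begin{lemma}\label{lem:mgf}
\begin{enumerate}
\item[(a)] For all real $s$, $\log\E e^{sW_{ij}}\le P_{ij}(e^s-1-s)\le\frac12P_{ij}s^2e^{|s|}$. If $|s|\le1$, the middle expression is at most $P_{ij}s^2$.
\item[(b)] If $0\le s\le\min_jt_j$, then $\log\E e^{sQ_i}\le2s\sum_jP_{ij}/t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $1+x\le e^x$ and Taylor's formula. For (b), use independence, $e^x\le1+2x$ on $[0,1]$, and $\E W_{ij}^2\le P_{ij}$.
\end{proof}

The next lemma is Finner's inequality in the case where each independent variable enters at most two factors.

\begin{lemma}[\cite{Finner}]\label{lem:finner}
If $\Phi_i\ge0$ is a function of row $i$ of $A$ for each $i$, then $\E\prod_i\Phi_i\le\prod_i(\E\Phi_i^2)^{1/2}$.
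\end{lemma}

The last lemma combines Theorem~2.5 of \cite{BBK}, with its parameters $q$ and $\kappa$ equal to $1$, and Lemma~4.1 of that paper.

\begin{lemma}[\cite{BBK}]\label{lem:bbk}
Let $H$ be a real symmetric $n\times n$ matrix with zero diagonal. Suppose that its entries above the diagonal are independent and centered, with $|H_{ij}|\le1$ and $\E H_{ij}^2\le1/n$. Let $\varrho$ be the spectral radius of its nonbacktracking matrix, whose $((i,j),(k,l))$ entry is $H_{kl}\one_{\{j=k,\ i\ne l\}}$. Then $\P(\varrho\ge x)\le Cn^{3-c\log x}$ for $x\ge1$, with absolute constants $C,c>0$. For real $y$ with $|y|>\max(1,\varrho)$, the matrix $N(y)$ given by
\[
N(y)_{ii}=1+\sum_k\frac{H_{ik}^2}{y^2-H_{ik}^2},\qquad N(y)_{ij}=-\frac{yH_{ij}}{y^2-H_{ij}^2}\quad(i\ne j)
\]
is nonsingular.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:major}]
Apply Lemma~\ref{lem:bbk} to $H_{ij}=W_{ij}/\sqrt{t_it_j}$. Choose an absolute constant $C_*\ge2$ such that $\varrho<C_*$ with probability at least $1-n^{-10}$. On this event $N(y)$ is nonsingular for $|y|\ge C_*$, and it tends to the identity as $|y|\to\infty$. By continuity, $N(\pm C_*)\succ0$.

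For $y=\pm C_*$, the off-diagonal entries of $N(y)+H/y$ are at most $H_{ij}^2/6$ in absolute value. Its diagonal entries are at most $1+\frac13\sum_kH_{ik}^2$. By diagonal dominance,
\[
H/y\preceq N(y)+H/y\preceq\diag\Big(1+\sum_kH_{ik}^2\Big).
\]
Multiplying on both sides by $\diag(t)^{1/2}$ gives $\pm W\preceq C_*\diag(\omega)$.
\end{proof}

\end{document}
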